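\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Pe}{P_{\mathrm{e}}}

\begin{document}
\title{A Short Proof That Generalized Perfect Codes\\ Attain the Meta-Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Vazquez-Vilar, Guill\'en i F\`abregas and Verd\'u: on a symmetric channel, the generalized quasi-perfect codes are exactly the codes that attain the meta-converse bound with a symmetry-preserving output distribution. The proof rests on the fact that the largest of $M$ real numbers is at most the sum of their positive parts. The two conditions for equality in this inequality are the covering and the packing properties of the code, so the theorem and its converse are obtained together. The same argument applies to almost-lossless source-channel coding.
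\end{abstract}

\section{Introduction}
Many lower bounds on the error probability of a channel code, from the sphere-packing bound \cite{SGB67} onwards, come from comparing the decoder with a binary hypothesis test. At finite blocklength, the standard bound of this kind is the meta-converse of Polyanskiy, Poor and Verd\'u \cite[Th.~27]{PPV10}. In terms of the error trade-off $\alpha_\beta$ defined in Section~\ref{sec:HT}, it states that every code $\Cc$ with $M$ codewords for a channel $W$ satisfies
\begin{align}\label{eq:meta}
\Pe(\Cc)\ \geq\ \inf_{P_X}\sup_{Q}\ \alpha_{\frac1M}\bigl(P_X\times W,\,P_X\times Q\bigr).
\end{align}
On the binary symmetric channel, perfect and quasi-perfect codes meet this bound (see \cite[Sec.~5.8]{Gal68} and \cite[Sec.~III-H]{PPV10}). Vazquez-Vilar, Guill\'en i F\`abregas and Verd\'u \cite{VGV} defined such codes for general symmetric channels, using spheres tilted by an output distribution $Q$. Their main theorem \cite[Th.~1]{VGV} says that these codes attain the bound and that, when $Q$ is required to preserve the symmetry of the channel, no other code does.

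The proof in \cite{VGV} first shows that the $Q$-probability of each shell of a sphere is independent of the center. It then fixes a decoder, introduces a packing radius and a covering radius, and splits every decoding region along the shells. Three cases are distinguished, according to the position of a threshold relative to the two radii. Finally, the Neyman--Pearson trade-off is expanded over the same shells, and \eqref{eq:meta} is invoked.

In this work, we replace this analysis with the inequality
\begin{align}\label{eq:key}
\max_{m} d_m\ \leq\ \sum_{m} d_m^+ ,
\end{align}
where $d_1,\dots,d_M$ are real numbers and $d^+\triangleq\max\{d,0\}$. Equality holds precisely when at least one $d_m$ is non-negative and at most one is positive. For $d_m=W(y|x_m)-\gamma Q(y)$, the first condition says that the output $y$ lies in some sphere, and the second says that it lies in the interior of at most one. Thus, the definition of a generalized quasi-perfect code is the equality case of \eqref{eq:key}. The resulting proof has no decoding regions, shells, packing or covering radii, or case analysis, and it does not assume \eqref{eq:meta} or any other result from the literature.

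The optimality of quasi-perfect codes beyond the Hamming metric was studied before \cite{VGV} by Hamada \cite{Ham00}. An extension to classical-quantum channels is proved in \cite{BVF22} by constructing a decoder and verifying its optimality conditions. The quantities that we use are known. Lemma~\ref{lem:HT} is the dual form of the Neyman--Pearson lemma \cite{NP33}, with its usual proof; versions of it appear in \cite[Lem.~1]{EF16}, \cite[Lem.~1]{VGV} and \cite[Lem.~2]{BVF22}. Lemma~\ref{lem:code} is \cite[Lem.~3]{VGV} written in terms of positive parts. In this form, its bound is the objective of Matthews' dual linear program for the meta-converse \cite[Prop.~14]{Mat12}, and its equality condition can be viewed as complementary slackness. The same sums of positive parts are used for Gallager-symmetric channels in \cite[Prop.~22]{EF26}. Our contribution is the derivation of both directions of the theorem from the equality case of \eqref{eq:key}.

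Section~\ref{sec:HT} proves the one fact about hypothesis testing that we need, and Section~\ref{sec:main} states and proves the theorem. The later sections are not needed for this proof. Section~\ref{sec:erasure} illustrates it on erasure channels, Section~\ref{sec:jscc} extends it to source-channel coding, and Section~\ref{sec:discussion} concludes.

\section{Binary Hypothesis Testing}\label{sec:HT}
All alphabets are finite or countable. A test between two distributions $P_0$ and $P_1$ on $\Zc$ is a function $T:\Zc\to[0,1]$, which gives the probability of choosing $P_0$. We define
\begin{align}
\alpha_\beta(P_0,P_1)&\triangleq\inf\Bigl\{1-\sum\nolimits_z T(z)P_0(z)\ \Big|\ \sum\nolimits_z T(z)P_1(z)\leq\beta\Bigr\},\label{eq:alpha}\\
E_\gamma(P_0,P_1)&\triangleq\sum\nolimits_z\bigl(P_0(z)-\gamma P_1(z)\bigr)^+,\qquad\gamma\geq0.
\end{align}
The second quantity is known as the hockey-stick divergence.

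\begin{lemma}\label{lem:HT}
For $0<\beta\leq1$,
\begin{align}
\alpha_\beta(P_0,P_1)=\max_{\gamma\geq0}\bigl\{1-\gamma\beta-E_\gamma(P_0,P_1)\bigr\}.
\end{align}
\end{lemma}
\begin{IEEEproof}
For every $\gamma\geq0$ and every test allowed in \eqref{eq:alpha},
\begin{align}\label{eq:test}
\sum_z T(z)P_0(z)=\gamma\sum_z T(z)P_1(z)+\sum_z T(z)\bigl(P_0(z)-\gamma P_1(z)\bigr)\leq\gamma\beta+E_\gamma(P_0,P_1).
\end{align}
It suffices to find one pair $(\gamma,T)$ that gives equality. The tail probability $P_1[P_0>tP_1]$ is right-continuous in $t$ and decreases to $0$. Let $\gamma$ be the least $t\geq0$ at which it is at most $\beta$. Then
\begin{align}
P_1[P_0>\gamma P_1]\ \leq\ \beta\ \leq\ P_1[P_0\geq\gamma P_1],
\end{align}
where the second inequality is trivial if $\gamma=0$ and follows by letting $t\uparrow\gamma$ otherwise. Hence, for some $\theta\in[0,1]$, the test $T=\mathbf{1}[P_0>\gamma P_1]+\theta\,\mathbf{1}[P_0=\gamma P_1]$ has $\sum_z T(z)P_1(z)=\beta$. This test gives equality in \eqref{eq:test}.
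\end{IEEEproof}

\section{Generalized Perfect Codes}\label{sec:main}
Let $W(y|x)$ be a channel from $\Xc$ to $\Yc$, and write $W_x\triangleq W(\cdot|x)$. A code $\Cc$ consists of $M$ codewords $x_1,\dots,x_M\in\Xc$. With equiprobable messages and maximum likelihood decoding, its error probability is
\begin{align}\label{eq:Pe}
\Pe(\Cc)=1-\frac1M\sum_y\max_m W(y|x_m).
\end{align}
We recall the definitions of \cite{VGV}.

\begin{definition}\label{def:sym}
The channel $W$ is \emph{symmetric} if the distribution of $W(Y|x)$, with $Y\sim W_x$, is the same for all $x\in\Xc$.
\end{definition}

Given $\tau\geq0$ and a distribution $Q$ on $\Yc$, the \emph{sphere} centered on $x$ and its \emph{interior} are
\begin{align}
\Sc_x(\tau,Q)&\triangleq\{y\in\Yc \mid W(y|x)\geq\tau Q(y)\},\label{eq:sphere}\\
\Sc_{\mathrm{i},x}(\tau,Q)&\triangleq\{y\in\Yc \mid W(y|x)>\tau Q(y)\}.
\end{align}
The distribution $Q$ may have zeros (see Remark~\ref{rem:zeros}). We let $\Qc$ be the set of \emph{symmetry-preserving} distributions, namely, those $Q$ for which the probability $W_x[\Sc_x(\tau,Q)]$ is independent of $x$ for every $\tau\geq0$.

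\begin{definition}\label{def:qp}
A code is \emph{generalized quasi-perfect with parameters} $\gamma\geq0$ and $Q\in\Qc$ if the $M$ spheres $\Sc_{x_m}(\gamma,Q)$ cover $\Yc$ and their interiors are pairwise disjoint. It is \emph{generalized quasi-perfect} if such parameters exist. Generalized \emph{perfect} codes are the special case in which the spheres themselves are disjoint.
\end{definition}

The condition $Q\in\Qc$ says that the likelihood ratio $\Lambda\triangleq W(Y|x)/Q(Y)\in(0,\infty]$, with $Y\sim W_x$, has the same distribution for all $x$. Since $E_\gamma(W_x,Q)=\mathbb{E}\bigl[(1-\gamma/\Lambda)^+\bigr]$, the function
\begin{align}\label{eq:Gamma}
\Gamma(\gamma,Q)\triangleq1-\frac{\gamma}{M}-E_\gamma(W_x,Q),\qquad\gamma\geq0,\ Q\in\Qc,
\end{align}
does not depend on $x$. This is the only consequence of symmetry that we use.

\begin{lemma}\label{lem:code}
Let $\gamma\geq0$ and $Q\in\Qc$. Every code $\Cc$ with $M$ codewords satisfies $\Pe(\Cc)\geq\Gamma(\gamma,Q)$, with equality if and only if $\Cc$ is generalized quasi-perfect with parameters $\gamma$ and $Q$.
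\end{lemma}
\begin{IEEEproof}
Let $d_m(y)\triangleq W(y|x_m)-\gamma Q(y)$. For each $y$,
\begin{align}\label{eq:pointwise}
\max_m d_m(y)\ \leq\ \max_m d_m(y)^+\ \leq\ \sum_m d_m(y)^+ .
\end{align}
The first inequality is an equality if and only if some $d_m(y)$ is non-negative, that is, $y$ lies in some sphere. The second is an equality if and only if at most one $d_m(y)$ is positive, that is, $y$ lies in at most one interior. We sum \eqref{eq:pointwise} over $y$; all the series converge absolutely. By \eqref{eq:Pe} and \eqref{eq:Gamma}, the result is
\begin{align}
M\bigl(1-\Pe(\Cc)\bigr)-\gamma\ \leq\ \sum_m E_\gamma(W_{x_m},Q)\ =\ M\bigl(1-\Gamma(\gamma,Q)\bigr)-\gamma,
\end{align}
with equality if and only if both inequalities in \eqref{eq:pointwise} are equalities for every $y$.
\end{IEEEproof}

The two lemmas give the main theorem of \cite{VGV}.

\begin{theorem}\label{thm:main}
Let $W$ be a symmetric channel and let $\Cc$ be a code with $M$ codewords. If $\Cc$ is generalized quasi-perfect, then no code with $M$ codewords has a smaller error probability, and
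\begin{align}
\Pe(\Cc)&=\inf_{P_X}\max_{Q\in\Qc}\ \alpha_{\frac1M}\bigl(P_X\times W,\,P_X\times Q\bigr)\label{eq:main1}\\
&=\max_{Q\in\Qc}\ \alpha_{\frac1M}(W_x,Q)\qquad\text{for every }x\in\Xc.\label{eq:main2}
\end{align}
Conversely, if $\Cc$ satisfies \eqref{eq:main1}--\eqref{eq:main2}, then it is generalized quasi-perfect.
\end{theorem}
\begin{IEEEproof}
We have $E_\gamma(P_X\times W,P_X\times Q)=\sum_x P_X(x)E_\gamma(W_x,Q)$. Therefore, Lemma~\ref{lem:HT} gives, for every $Q\in\Qc$, every $P_X$ and every $x$,
\begin{align}\label{eq:alphaGamma}
\alpha_{\frac1M}\bigl(P_X\times W,\,P_X\times Q\bigr)=\alpha_{\frac1M}(W_x,Q)=\max_{\gamma\geq0}\Gamma(\gamma,Q).
\end{align}
So each of \eqref{eq:main1} and \eqref{eq:main2} states that $\Pe(\Cc)$ is the largest value of the function $\Gamma$.

By Lemma~\ref{lem:code}, no value of $\Gamma$ exceeds $\Pe(\Cc)$, and some value equals $\Pe(\Cc)$ if and only if $\Cc$ is generalized quasi-perfect. Hence \eqref{eq:main1}--\eqref{eq:main2} hold if and only if $\Cc$ is generalized quasi-perfect. In that case, with parameters $\gamma$ and $Q$, the same lemma gives $\Pe(\Cc')\geq\Gamma(\gamma,Q)=\Pe(\Cc)$ for every code $\Cc'$ with $M$ codewords.
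\end{IEEEproof}

The right-hand side of \eqref{eq:meta}, in which $Q$ is unrestricted, lies between the right-hand side of \eqref{eq:main1} and $\Pe(\Cc)$. Generalized quasi-perfect codes therefore attain \eqref{eq:meta} as well. As in \cite{VGV}, Theorem~\ref{thm:main} is stated with maxima over $\Qc$. The Appendix adds that writing suprema instead would not change the statement.

\section{Symmetric Erasure Channels}\label{sec:erasure}
We illustrate Lemma~\ref{lem:code} with the example of \cite[Sec.~IV]{VGV}. Consider $n$ uses of the $q$-ary erasure channel with erasure probability $0<\delta<1$. If $y$ has $e$ erasures, then $W(y|x)$ equals $p_e\triangleq\delta^e(1-\delta)^{n-e}$ when $x$ agrees with the unerased symbols of $y$, and $0$ otherwise. Let $\Cc$ be a maximum distance separable (MDS) code with $M=q^k$ codewords, $1\leq k\leq n$. This means that each assignment of symbols to any $k$ positions is matched by exactly one codeword.

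Define $\gamma$ and $Q$ by $\gamma Q(y)=p_e\mathbf{1}[e>n-k]$. The ratio $\Lambda$ then depends only on the number of erasures, so $Q\in\Qc$. An output with $e>n-k$ lies in the sphere of some codeword and in no interior. An output with $e\leq n-k$ lies in every sphere and in at most one interior. Thus $\Cc$ is generalized quasi-perfect, and
\begin{align}
\Pe(\Cc)=\Gamma(\gamma,Q)=\sum_{e=n-k+1}^{n}\binom ne\delta^e(1-\delta)^{n-e}\Bigl(1-\frac{q^{n-e}}{M}\Bigr),
\end{align}
which is the bound of \cite[Cor.~2]{VGV} (see also \cite[Th.~38]{PPV10}).

\begin{remark}\label{rem:zeros}
In \cite{VGV}, spheres are described both by the inequality in \eqref{eq:sphere} and by the ratio $W(y|x)/Q(y)$, and the convention $0/0=0$ is adopted in the section on erasures. The two descriptions can differ only where $W(y|x)=Q(y)=0$. The convention leaves $\Qc$ and the interiors unchanged and can only shrink the spheres, so the direct part of Theorem~\ref{thm:main} also holds under it.

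The converse requires the form \eqref{eq:sphere}. To see this, consider the MDS code $\{00,11\}$ on the binary erasure channel, which satisfies \eqref{eq:main1}--\eqref{eq:main2}. If $0/0=0$, the output $01$ is covered only when $\gamma=0$, whatever $Q$ is. The fully erased output then lies in both interiors.
\end{remark}

\section{Almost-Lossless Source-Channel Coding}\label{sec:jscc}
Now let the message $v$ be drawn from a finite set $\Vc$ with probability $P_V(v)>0$ and be encoded as $x_v$. Maximum a posteriori decoding has error probability
\begin{align}
\Pe(\Cc)=1-\sum_y\max_v P_V(v)W(y|x_v).
\end{align}

\begin{definition}
A source-channel code is \emph{generalized quasi-perfect} if, for some $\gamma\geq0$ and $Q\in\Qc$, the spheres $\Sc_{x_v}\bigl(\gamma/P_V(v),Q\bigr)$, $v\in\Vc$, cover $\Yc$ and their interiors are pairwise disjoint.
\end{definition}

This is \cite[Def.~3]{VGV}, and the next result is \cite[Th.~2]{VGV}.

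\begin{theorem}\label{thm:jscc}
Let $W$ be symmetric and let $\bar P_V$ be uniform on $\Vc$. A source-channel code $\Cc$ is generalized quasi-perfect if and only if
\begin{align}\label{eq:jscc}
\Pe(\Cc)=\min_{P_{X|V}}\max_{Q\in\Qc}\ \alpha_{\frac1{|\Vc|}}\bigl(P_V\times P_{X|V}\times W,\ \bar P_V\times P_{X|V}\times Q\bigr).
\end{align}
\end{theorem}
\begin{IEEEproof}
For $\gamma\geq0$ and $Q\in\Qc$, let
\begin{align}
\Gamma_V(\gamma,Q)\triangleq1-\gamma-\sum_v P_V(v)\,E_{\gamma/P_V(v)}(W_x,Q),
\end{align}
in which no term depends on $x$. Apply \eqref{eq:pointwise} to $d_v(y)=P_V(v)W(y|x_v)-\gamma Q(y)$ and sum over $y$. This gives $\Pe(\Cc)\geq\Gamma_V(\gamma,Q)$, with equality if and only if the spheres cover $\Yc$ and their interiors are disjoint. Hence $\Cc$ is generalized quasi-perfect if and only if $\Pe(\Cc)$ is the largest value of $\Gamma_V$. This last statement is \eqref{eq:jscc}: by Lemma~\ref{lem:HT}, with the threshold written as $\gamma|\Vc|$, the trade-off in \eqref{eq:jscc} equals $\max_{\gamma\geq0}\Gamma_V(\gamma,Q)$ for every $P_{X|V}$.
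\end{IEEEproof}

\section{Discussion}\label{sec:discussion}
The proof in \cite{VGV} computes the probability of correct decoding codeword by codeword, and so it has to track how each shell is shared among the decoding regions. We compute it output by output. At a single output there are only $M$ numbers to compare, and covering and packing are conditions on their signs.

The argument also gives the exact gap to the bound for a code that is not quasi-perfect. Let $w_1(y)\geq\dots\geq w_M(y)$ be the likelihoods $W(y|x_m)$ in decreasing order. Keeping the slack of the two inequalities in \eqref{eq:pointwise}, we obtain
\begin{align}
\Pe(\Cc)-\Gamma(\gamma,Q)=\frac1M\sum_y\bigl(\gamma Q(y)-w_1(y)\bigr)^+ +\frac1M\sum_y\sum_{j=2}^M\bigl(w_j(y)-\gamma Q(y)\bigr)^+ .
\end{align}
The first term is the cost of the uncovered outputs, and the second is the cost of the overlaps between interiors.

\appendix[Existence of the Maximum]
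We show that $\Gamma$ attains its supremum $s$ whenever $\Qc$ is non-empty, whether or not a quasi-perfect code exists. By \eqref{eq:alphaGamma}, the maxima in \eqref{eq:main1}--\eqref{eq:main2} then exist.

Since $\Gamma(0,Q)=0$, we may assume that $s>0$. Choose $(\gamma_j,Q_j)$ with $0<\Gamma(\gamma_j,Q_j)\to s$. Then $\gamma_j\leq M$, so a subsequence of the functions $f_j\triangleq\gamma_jQ_j$ converges pointwise to some $f\geq0$. By Fatou's lemma,
\begin{align}\label{eq:fatou}
\sum_y\Bigl(\frac{f(y)}{M}+\bigl(W(y|x)-f(y)\bigr)^+\Bigr)\ \leq\ \lim_j\bigl(1-\Gamma(\gamma_j,Q_j)\bigr)=1-s<1.
\end{align}
Thus $\gamma\triangleq\sum_y f(y)$ is finite and non-zero, and $Q\triangleq f/\gamma$ is a distribution. For $Y\sim W_x$, the distribution of $f_j(Y)/W(Y|x)$ does not depend on $x$, and hence neither does that of its pointwise limit $f(Y)/W(Y|x)$. Therefore $Q\in\Qc$, and \eqref{eq:fatou} gives $\Gamma(\gamma,Q)\geq s$.

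\end{document}
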